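\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Go}{\mathring G}
\newcommand{\Lo}{\mathring\Lambda}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The least energy of biharmonic bubbles into spheres\\
and sharp thresholds in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonconstant extrinsic biharmonic map from $\R^4$ to a unit
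sphere has Hessian energy at least $64\pi^2$, with equality only for inverse
stereographic projection. No symmetry, stability or topological hypothesis is
made. This gives the exact threshold for strong convergence of approximate
biharmonic maps, and the exact energy below which the biharmonic map heat flow
cannot blow up, in the interior or at the boundary.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain and $\Sp^k\subset\R^{k+1}$ the unit sphere.
A map $u\in W^{2,2}_{\rm loc}(\Omega,\Sp^k)$ is (extrinsic) {\it biharmonic} if
$\int_\Omega\langle\Delta u,\Delta\xi\rangle=0$ for every bounded, compactly
supported $\xi\in W^{2,2}(\Omega,\R^{k+1})$ with $\langle\xi,u\rangle=0$.
Equivalently,
\begin{equation}\label{biharm}
\Delta^2u+\big(|\Delta u|^2+\Delta|\nabla u|^2
+2\langle\nabla u,\nabla\Delta u\rangle\big)u=0 .
\end{equation}
For $n=4$ these maps are smooth, by Chang-Wang-Yang \cite{CWY}, but bounded
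sequences of them need not converge strongly. This paper concerns the entire
solutions that are responsible for the loss of compactness. Denote inverse
stereographic projection by
$$\sigma:\R^4\to\Sp^4,\qquad \sigma(x)=\frac{(2x,\ |x|^2-1)}{|x|^2+1}.$$

\begin{definition}
A bubble is a nonconstant biharmonic map $\omega:\R^4\to\Sp^k$ with
$\nabla^2\omega\in L^2(\R^4)$. It is called standard if $k\ge4$ and
$\omega(x)=O\big(\sigma(\frac{x-a}{\lambda}),0\big)$ for some $O\in O(k+1)$,
$a\in\R^4$ and $\lambda>0$.
\end{definition}

The energy identities of Wang \cite{W1}, Hornung-Moser \cite{HM}, Wang-Zheng
\cite{WZ}, Laurain-Rivi\`ere \cite{LR} and Liu-Yin \cite{LY} express the energy
lost along a sequence of exact or approximate solutions as a sum of energies of
bubbles. They leave open how much energy a bubble must carry, and hence at what
level compactness first fails.

For harmonic maps from $\R^2$ to $\Sp^k$ the answer, $8\pi$, is classical. It is
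usually derived from the vanishing of the Hopf differential, which makes every
bubble a minimal sphere. No such structure is known for (\ref{biharm}).
Angelsberg \cite{An} computed the energy $64\pi^2$ of $\sigma$ and constructed
bubbles of degree $\pm1$ by minimization, and Cooper \cite{Co} classified the
$O(4)$-equivariant bubbles. For arbitrary bubbles, the only lower bound we know
of is the unspecified constant supplied by $\epsilon$-regularity; see
\cite[Theorem 2.3]{LY} and the recent \cite[Remark 1.1]{LRT}. Topology is of no
help in general: when $k\ge5$, every bubble is homotopic to maps of arbitrarily
small energy.

Our main result determines the least energy and all the bubbles that attain it.

\begin{theorem}\label{main}
For every $k\ge1$, every bubble $\omega:\R^4\to\Sp^k$ satisfies
\begin{equation}\label{gap}
\int_{\R^4}|\nabla^2\omega|^2\ \ge\ 64\pi^2
\qquad{\rm and}\qquad
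\int_{\R^4}|\nabla\omega|^4\ \ge\ \frac{128\pi^2}{3}.
\end{equation}
Equality holds in either inequality if and only if $\omega$ is standard.
\end{theorem}

Concentration at the boundary in a Dirichlet problem can also produce biharmonic
maps on a half-space with constant boundary data; see Altuntas-Scheven \cite{AS}.
These always cost more than the standard bubble.

\begin{theorem}\label{bdry}
Let $\Omega\subset\R^4$ be a half-space, or a bounded smooth domain with
$(x-x_0)\cdot\nu>0$ on $\partial\Omega$ for some $x_0$. Let $v:\Omega\to\Sp^k$ be
a nonconstant biharmonic map with $\nabla^2v\in L^2(\Omega)$ and
$(v,\frac{\partial v}{\partial\nu})=(p,0)$ on $\partial\Omega$, where
$p\in\Sp^k$. Then
$$\int_\Omega|\Delta v|^2>64\pi^2\qquad{\rm and}\qquad
\int_\Omega|\nabla v|^4>\frac{128\pi^2}{3}.$$
\end{theorem}

The proof uses the conformal invariance of the Paneitz operator. We regard a
bubble as a map $u$ on $\Sp^4$ and work in the conformal metric whose
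$Q$-curvature is a constant multiple of $|du|^4$. This metric is found by solving
a linear equation. Since the total $Q$-curvature is $16\pi^2$, the integral bound
$\int|du|^4\le\frac{128\pi^2}3$ becomes the pointwise bound
$Q\ge\frac38|du|^4$. We then test the equation with the tension field of $u$ in
the new metric. The main step is to arrange the resulting identity as a sum of
nonnegative terms, all of which vanish on the standard bubble. A second conformal
change converts the bound on $\int|du|^4$ into the bound on the Hessian energy.

The strategy of applying a Bochner formula in a conformal metric adapted to the
solution was used by Gursky-Kelleher-Streets \cite{GKS} in their sharp gap
theorem for Yang-Mills connections. There the equation is of second order, and
the metric comes from a Yamabe type problem. Our use of a logarithmic potential
to deduce curvature inequalities from $Q\ge0$ follows an idea found in Li-Wei-Xu
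\cite{LWX} and Li-Xu \cite{LX}.

As a first application we obtain the sharp form of the compactness theorem in
\cite{WZ}. A map $u\in W^{2,2}(\Omega,\Sp^k)$ is an {\it approximate biharmonic
map with bi-tension field} $h$ if the left side of (\ref{biharm}) equals $h$.

\begin{corollary}\label{compact}
Let $\Omega\subset\R^4$ be bounded and smooth. Let $u_j\rightharpoonup u$ in
$W^{2,2}(\Omega,\Sp^k)$ be approximate biharmonic maps whose bi-tension fields
are bounded in $L^p(\Omega)$, $p>1$. If
$$\limsup_{j\to\infty}\int_\Omega\big(|\nabla^2u_j|^2-|\nabla^2u|^2\big)<64\pi^2
\quad{\rm or}\quad
\limsup_{j\to\infty}\int_\Omega\big(|\nabla u_j|^4-|\nabla u|^4\big)
<\frac{128\pi^2}3,$$
then $u_j\to u$ strongly in $W^{2,2}_{\rm loc}(\Omega)$. For $k\ge4$ neither
constant can be increased.
\end{corollary}

The second application concerns the heat flow. For a bounded smooth domain
$\Omega\subset\R^4$ and $u_0\in C^\infty(\overline\Omega,\Sp^k)$, consider
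\begin{equation}\label{flow}
\left\{\begin{array}{ll}
u_t+\Delta^2u+\big(|\Delta u|^2+\Delta|\nabla u|^2
+2\langle\nabla u,\nabla\Delta u\rangle\big)u=0 &{\rm in}\ \Omega\times(0,T_*),\\[1mm]
u=u_0&{\rm on}\ \Omega\times\{0\},\\[1mm]
(u,\frac{\partial u}{\partial\nu})=(u_0,\frac{\partial u_0}{\partial\nu})
&{\rm on}\ \partial\Omega\times(0,T_*),
\end{array}\right.
\end{equation}
where $T_*\le+\infty$ is the maximal time of smooth existence. In dimension four,
Lamm \cite{La} proved that the flow is globally smooth when the initial energy is
below an unspecified small constant. Gastel \cite{G} and Wang \cite{W2}
constructed global weak solutions for large data, and Cooper \cite{Co} showed
that blow up can occur. We find the exact threshold.

\begin{theorem}\label{heat}
Suppose that $\int_\Omega|\Delta u_0|^2\le64\pi^2$. Then\\
(i) $T_*=+\infty$ and $\sup_{t\ge1}\|u(t)\|_{C^l(\overline\Omega)}<+\infty$ for
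all $l$. Every sequence $t_j\to+\infty$ has a subsequence along which $u(t_j)$
converges in $C^\infty(\overline\Omega)$ to a biharmonic map.\\
(ii) If $\Omega$ is star-shaped as in Theorem \ref{bdry} and
$(u_0,\frac{\partial u_0}{\partial\nu})=(p,0)$ on $\partial\Omega$, then
$u(t)\to p$ in $C^\infty(\overline\Omega)$.\\
The constant is optimal:\\
(iii) For $k\ge4$, $\Omega=B_1$ and every $\epsilon>0$, there is a smooth $u_0$
with $\int_{B_1}|\Delta u_0|^2<64\pi^2+\epsilon$ such that
$\limsup_{t\uparrow T_*}\|\nabla u(t)\|_{L^\infty}=+\infty$.
\end{theorem}

Finally, Theorem \ref{main} shows that $x/|x|$ is the cheapest singularity in
dimension five.

\begin{corollary}\label{five}
Every nonconstant biharmonic map $u:\R^5\to\Sp^k$ that is homogeneous of degree
zero satisfies $\int_{B_1}|\nabla u|^4\ge\frac{128\pi^2}3$, which is the value
for $x/|x|$. Consequently, a minimizing biharmonic map from a domain in $\R^5$ to
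$\Sp^k$ is smooth near every point $x_0$ at which
$$\liminf_{r\downarrow0}\frac1r\int_{B_r(x_0)}|\nabla u|^4<\frac{128\pi^2}3.$$
\end{corollary}

We do not determine the higher energy levels, nor the least energy for $k=2,3$,
where the inequalities (\ref{gap}) are strict. In Theorem \ref{heat}(iii) we do
not decide whether $T_*$ is finite.

In \S2 we construct the conformal metric and transfer the problem to $\Sp^4$. The
Bochner inequality is proved in \S3, and the two energies are compared in \S4.
Theorems \ref{main} and \ref{bdry} and the two corollaries are proved in \S5, and
Theorem \ref{heat} in \S6.

\section{Conformal metrics with nonnegative $Q$-curvature}

For symmetric $2$-tensors $A,B$ on a Riemannian four-manifold with metric $g$, we
write $A:B=A_{ij}B_{ij}$ in an orthonormal frame,
$\mathring A=A-\frac14(\tr A)g$, and
$$[A,B]=\tr A\,\tr B-A:B,\qquad{\rm so\ that}\qquad
[A,A]=\tfrac34(\tr A)^2-|\mathring A|^2 .$$
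With $R$ the scalar curvature, set
$$\Lambda=\tfrac13R\,g-\Ric,\qquad L=\tr\Lambda=\tfrac13R.$$
By this definition and the contracted Bianchi identity,
\begin{equation}\label{bianchi}
\Ric=Lg-\Lambda,\qquad \dv(Lg+2\Lambda)=0 .
\end{equation}
The Paneitz operator and the $Q$-curvature
$Q=\frac16(-\Delta R+R^2-3|\Ric|^2)$ take the form
\begin{equation}\label{PQ}
P_gf=\Delta^2f-2\dv(\Lambda\nabla f),\qquad 2Q=-\Delta L+[\Lambda,\Lambda].
\end{equation}
For $\hat g=e^{2\phi}g$ one has $P_{\hat g}=e^{-4\phi}P_g$ and
$Q_{\hat g}e^{4\phi}=P_g\phi+Q_g$; see \cite{Ch}. The round metric $g_0$ on
$\Sp^4$ has $\Lambda=g_0$, $Q=6$ and volume
$$V=\frac{8\pi^2}3,\qquad{\rm so\ that}\qquad
6V=16\pi^2,\quad 16V=\frac{128\pi^2}3,\quad 24V=64\pi^2 .$$
Every metric $g$ conformal to $g_0$ therefore has $\int Q\,dv_g=6V$, that is,
\begin{equation}\label{GB}
\int_{\Sp^4}\Big(\frac34L^2-|\Lo|^2\Big)dv_g=12V .
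\end{equation}

\begin{lemma}\label{gauge}
Let $\mu=\rho\,dv_{g_0}$ be a probability measure on $\Sp^4$ with $\rho$
Lipschitz. Then there is a metric $g=e^{2\phi}g_0$, with
$\phi\in C^{4,\alpha}(\Sp^4)$, such that $Q\,dv_g=6V\mu$ and $\Lambda\ge0$.
\end{lemma}

\pf The kernel of $P_{g_0}=\Delta^2-2\Delta$ consists of the constants, so the
equation $P_{g_0}\phi+6=6V\rho$ has a solution $\phi\in C^{4,\alpha}$. This gives
the first property.

In the coordinates given by $\sigma$, write $g=e^{2\psi}|dx|^2$. Then
$\Delta^2\psi=16\pi^2\mu$, $\psi=-2\log|x|+O(1)$ at infinity, and $\mu$ has
density $O(|x|^{-8})$. Since $\Delta^2\log|x|=-8\pi^2\delta_0$, the function
$\psi(x)+2\int\log|x-z|\,d\mu(z)$ is bounded and annihilated by $\Delta^2$. It is
therefore constant. Fix $x$ and put $\xi(z)=(x-z)/|x-z|^2$. At $x$ we obtain
$$\nabla\psi=-2\int\xi\,d\mu,\qquad
\nabla^2\psi=\int\big(4\,\xi\otimes\xi-2|\xi|^2I\big)d\mu,\qquad
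\Delta\psi=-4\int|\xi|^2d\mu .$$
By the conformal change formula for the Ricci tensor,
$$\Lambda=2\nabla^2\psi-2\nabla\psi\otimes\nabla\psi-(\Delta\psi)I
=8\Big(\int\xi\otimes\xi\,d\mu-\int\xi\,d\mu\otimes\int\xi\,d\mu\Big).$$
The bracket is a covariance matrix, so $\Lambda\ge0$. At the north pole this
follows by continuity. \qed

For a map $u$ from $\Sp^4$ to $\R^{k+1}$, the Paneitz energy
$$E(u)=\int_{\Sp^4}\big(|\Delta u|^2+2\Lambda(du,du)\big)dv_g$$
is the quadratic form of $P_g$. Like $\int|du|^4dv_g$, it is the same for all
metrics $g$ conformal to $g_0$. For $u\in C^2(\Sp^4)$, conformal invariance and
the decay $\nabla^j(u\circ\sigma)=O(|x|^{-1-j})$, $j=1,2$, give
\begin{equation}\label{transfer}
E(u)=\int_{\R^4}|\Delta(u\circ\sigma)|^2=\int_{\R^4}|\nabla^2(u\circ\sigma)|^2,
\qquad \int_{\Sp^4}|du|^4dv_g=\int_{\R^4}|\nabla(u\circ\sigma)|^4 .
\end{equation}
The following conformally invariant notion covers both main theorems.

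\begin{definition}
A pair $(D,u)$ is admissible if $D\subset\Sp^4$ is a connected open set with
smooth (possibly empty) boundary, $u\in C^\infty(\overline D,\Sp^k)$ is
nonconstant, $P_gu\perp T_u\Sp^k$ in $D$, and $u$ agrees with a constant $p$ up
to and including second derivatives on $\partial D$. We extend $u$ by $p$ to a
$C^2$ map on $\Sp^4$.
\end{definition}

\begin{lemma}\label{reduce}
If $\omega$ is a bubble, then $(\Sp^4,\omega\circ\sigma^{-1})$ is admissible. If
$\Omega$ and $v$ are as in Theorem \ref{bdry}, then
$(\sigma(\Omega),v\circ\sigma^{-1})$ is admissible.
\end{lemma}

\pf We use two regularity theorems in dimension four. Biharmonic maps into
$\Sp^k$ are smooth in the interior \cite{CWY}. A biharmonic map in $W^{2,2}$ on a
bounded smooth domain, with smooth Dirichlet data, is smooth up to the boundary
\cite{LW}.

The first assertion is the known removable singularity theorem (see \cite{W1},
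\cite[Proposition 2.7]{LRT}). We recall the argument because we need it again.
Since $|\nabla\omega|^2\le|\Delta\omega|$, we have $\nabla\omega\in L^4$. For
$\iota(x)=x/|x|^2$, Hardy's inequality then gives
\begin{equation}\label{inv}
\int_{\R^4}|\nabla^2(\omega\circ\iota)|^2
\le C\int_{\R^4}\Big(|\nabla^2\omega|^2+\frac{|\nabla\omega|^2}{|x|^2}\Big)
\le C\int_{\R^4}|\nabla^2\omega|^2 .
\end{equation}
Thus $\omega\circ\iota\in W^{2,2}_{\rm loc}(\R^4)$, and it is biharmonic away from
$0$ by conformal covariance. Let $\chi$ be smooth, with $\chi=0$ on $B_1$ and
$\chi=1$ outside $B_2$. For every bounded test field $\xi\in W^{2,2}$ we have
$\chi(\cdot/\delta)\xi\rightharpoonup\xi$ in $W^{2,2}$ as $\delta\to0$. Hence
$\omega\circ\iota$ is biharmonic across $0$, and so it is smooth.

For the second assertion, suppose first that $\Omega$ is bounded and $x_0=0$.
Then $v\in C^\infty(\overline\Omega)$. On $\partial\Omega$ we have $\nabla v=0$
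and $\nabla^2v=(\Delta v)\,\nu\otimes\nu$. The tangent field $\xi=x\cdot\nabla v$
satisfies $\Delta\xi=2\Delta v+x\cdot\nabla\Delta v$ in $\Omega$, and $\xi=0$,
$\partial_\nu\xi=(x\cdot\nu)\Delta v$ on $\partial\Omega$. Therefore
\begin{equation}\label{poho}
0=\int_\Omega\langle\Delta^2v,\xi\rangle
=\int_\Omega\langle\Delta v,\Delta\xi\rangle
-\int_{\partial\Omega}(x\cdot\nu)|\Delta v|^2
=-\frac12\int_{\partial\Omega}(x\cdot\nu)|\Delta v|^2 .
\end{equation}
So $\nabla^2v=0$ on $\partial\Omega$, as required. If $\Omega$ is a half-space, we
may assume $\Omega=\{x_4>1\}$. Extend $v$ by $p$ and apply (\ref{inv}). Then
$v\circ\iota$ is a $W^{2,2}$ biharmonic map on the ball $\iota(\Omega)$ with
Dirichlet data $(p,0)$, and the previous case applies to it. \qed

\section{A Bochner inequality for biharmonic maps}

In this section $(D,u)$ is admissible and $g$ is a $C^{4,\alpha}$ metric
conformal to $g_0$. All norms, derivatives and integrals refer to $g$, and
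$\nabla$ acts on sections of $u^*T\Sp^k$ by the induced connection. In a local
orthonormal frame $\{e_i\}$, write $u_i=du(e_i)$ and set
$$G_{ij}=\langle u_i,u_j\rangle,\qquad w=\tr G=|du|^2,\qquad
\tau=\tr\nabla du,\qquad H=\nabla du-\tfrac14\tau g .$$
Thus $G\ge0$, $\tau$ is the tension field, and
$|\nabla du|^2=|H|^2+\frac14|\tau|^2$. For a symmetric tensor $A$ we put
$(A\,du)_i=A_{ij}u_j$, so that $|A\,du|^2=A^2:G$.

\begin{theorem}\label{bochner}
If $\Lambda\ge0$ and $Q\ge\frac38w^2$ in $D$, then
\begin{equation}\label{key}
\int_D w\Big(Q-\frac38w^2+\frac14|\Go|^2+\frac1{24}|\nabla du|^2\Big)\le0 .
\end{equation}
\end{theorem}

We need three algebraic facts.

\begin{lemma}\label{algebra}
Let $A,Y,G$ be symmetric $4\times4$ matrices, with $G\ge0$.\\
(i) If $\tr A=0$, then $|A\xi|^2\le\frac34|A|^2|\xi|^2$ for all $\xi\in\R^4$.\\
(ii) If $A\ge0$, then $|\mathring A|\le\frac{\sqrt3}2\tr A$.\\
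(iii) If $y=\tr Y$, $w=\tr G$ and $T=yI-Y$, then
$y[Y,G]-\frac12w[Y,Y]\ge\frac23\,T^2:G$.
\end{lemma}

\pf In (i) the eigenvalues satisfy
$a_i^2=(\sum_{j\ne i}a_j)^2\le3(|A|^2-a_i^2)$. Part (ii) follows from
$|A|\le\tr A$. For (iii), choose a basis in which
$Y={\rm diag}(y_1,\dots,y_4)$. The left side equals
$$\sum_iG_{ii}\Big(y(y-y_i)-\frac12y^2+\frac12|Y|^2\Big)
=\frac12\sum_iG_{ii}\Big((y-y_i)^2+\sum_{j\ne i}y_j^2\Big).$$
Now use $G_{ii}\ge0$ and $\sum_{j\ne i}y_j^2\ge\frac13(y-y_i)^2$. \qed

\noindent{\bf Proof of Theorem \ref{bochner}.}\quad Introduce
$$X_i=\nabla_i\tau,\qquad Z_{ij}=\langle X_i,u_j\rangle,\qquad
\zeta_i=\langle\tau,u_i\rangle,\qquad \beta_i=\langle H_{ij},u_j\rangle,$$
so that $A:Z=\langle X,A\,du\rangle$ for symmetric $A$. We compare the curvature
of $g$ with the pullback metric $G$ through
$$Y=\Lambda-G,\qquad y=\tr Y=L-w,\qquad T=yg-Y,\qquad \eta=\max\{w-L,0\}.$$
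Note that $[Y,G]=T:G$. All eight quantities vanish for the inclusion of the round
$\Sp^4$ into $\Sp^k$. We derive four integral relations and add them.

\medskip
\noindent{\it Step 1. The equation, tested with $\tau$.}
Since $\Delta u=\tau-wu$, we have $E(u)=\int(|\tau|^2+w^2+2\Lambda:G)$. Under a
variation of $u$ with tangent field $\xi$, the covariant variation of $\tau$ is
$\nabla_i\nabla_i\xi+w\xi-\langle\xi,u_i\rangle u_i$. Hence the equation
$P_gu\perp T_u\Sp^k$ reads
$$\nabla_i\nabla_i\tau+w\tau-\zeta_iu_i-2\nabla_i\big(wu_i+\Lambda_{ij}u_j\big)=0.$$
Multiply by $-\tau$ and integrate by parts. Since $\tau=0$ on $\partial D$, we get
\begin{equation}\label{I1}
\int_D\Big(|X|^2-w|\tau|^2+|\zeta|^2-2(wg+\Lambda):Z\Big)=0 .
\end{equation}

\noindent{\it Step 2. A divergence identity.} Let
$$S=\tfrac13(Lg+2\Lambda)+\tfrac56wg+\tfrac23G
=\big(\tfrac12L+w\big)g+\tfrac23\big(\Lo+\Go\big).$$
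Direct differentiation gives $\nabla w=2\beta+\frac12\zeta$ and
$\dv G=\zeta+\frac12\nabla w$. With (\ref{bianchi}), this yields
$\dv S=\frac76\nabla w+\frac23\zeta=\frac73\beta+\frac54\zeta$. Also
$\nabla_i\zeta_j=Z_{ij}+\langle\tau,\nabla_iu_j\rangle$. Integrating
$\dv(S\zeta)$, we obtain
\begin{equation}\label{I2}
\int_D\Big(S:Z+\big(\tfrac12L+w\big)|\tau|^2
+\tfrac23\big\langle\tau,(\Lo+\Go):H\big\rangle
+\tfrac73\,\beta\cdot\zeta+\tfrac54|\zeta|^2\Big)=0 .
\end{equation}

\noindent{\it Step 3. The Bochner formula and the $Q$-curvature equation.}
The Bochner formula for maps into the unit sphere is
$$\tfrac12\Delta w=|\nabla du|^2+\tr Z+\Ric:G-(w^2-|G|^2).$$
By (\ref{bianchi}) and (\ref{PQ}) we therefore have
\begin{equation}\label{two}
\tfrac12\Delta w=|\nabla du|^2+\tr Z+[Y,G],\qquad
\tfrac12\Delta L=\tfrac12[\Lambda,\Lambda]-Q .
\end{equation}
Since $w$ and $\nabla w$ vanish on $\partial D$, we have
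$\int_D(L\Delta w-w\Delta L)=0$. Insert (\ref{two}) and
$[\Lambda,\Lambda]=2[Y,G]+[Y,Y]+\frac34w^2-|\Go|^2$ to get
$$\int_D\Big(L\big(|\nabla du|^2+\tr Z\big)+y[Y,G]-\tfrac12w[Y,Y]
+w\big(Q-\tfrac38w^2+\tfrac12|\Go|^2\big)\Big)=0 .$$
By Lemma \ref{algebra}(iii),
\begin{equation}\label{I3}
\int_D\Big(L\big(|\nabla du|^2+\tr Z\big)+\tfrac23|T\,du|^2
+w\big(Q-\tfrac38w^2+\tfrac12|\Go|^2\big)\Big)\le0 .
\end{equation}

The function $\eta$ is Lipschitz, and it vanishes on $\partial D$ because
$L\ge0$. Thus $\int_D\eta\,\Delta(w-L)=-\int_D|\nabla\eta|^2\le0$. At points where
$\eta>0$, the hypotheses give
$$Q-\tfrac12[\Lambda,\Lambda]\ \ge\ \tfrac38(w^2-L^2)\ \ge\ \tfrac38\eta w .$$
Using (\ref{two}) again, we find
\begin{equation}\label{I4}
\int_D\Big(\eta\big(|\nabla du|^2+\tr Z\big)+\eta\,T:G+\tfrac38\eta^2w\Big)\le0 .
\end{equation}

\noindent{\it Step 4. Completing the squares.}
Add (\ref{I1}), (\ref{I2}), (\ref{I3}) and (\ref{I4}). Since
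$T=\frac34yg-\Lo+\Go$, the total coefficient of $Z$ is
$$-2(wg+\Lambda)+S+(L+\eta)g
=(y+\eta)g-\tfrac43\Lo+\tfrac23\Go
=\tfrac43T+\eta g-\tfrac23\Go .$$
Put $m=L+\eta=\max\{L,w\}$. The sum is
\begin{equation}\label{sum}
\int_D\Big(I+II+III+w\big(Q-\tfrac38w^2\big)\Big)\le0,
\end{equation}
where
\begin{align*}
I&=\tfrac23|X|^2+\big(\tfrac43T+\eta g\big):Z+\tfrac23|T\,du|^2+\eta\,T:G
+\tfrac38\eta^2w,\\
II&=\tfrac13|X|^2-\tfrac23\,\Go:Z+\tfrac12w|\Go|^2,\\
III&=m|H|^2+\tfrac14(m+2L)|\tau|^2
+\tfrac23\big\langle\tau,(\Lo+\Go):H\big\rangle
+\tfrac94|\zeta|^2+\tfrac73\,\beta\cdot\zeta .
\end{align*}
The first term is a square:
$$I=\tfrac23\big|X+\big(T+\tfrac34\eta g\big)du\big|^2\ge0 .$$
Lemma \ref{algebra}(i) gives $|\Go\,du|^2\le\frac34w|\Go|^2$, so
$$II=\tfrac13\big|X-\Go\,du\big|^2-\tfrac13|\Go\,du|^2+\tfrac12w|\Go|^2
\ \ge\ \tfrac14w|\Go|^2 .$$

For $III$, apply Lemma \ref{algebra}(i) to each component of $H$ in $\R^{k+1}$ and
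use the Cauchy-Schwarz inequality. This gives $|\beta|^2\le\frac34w|H|^2$, and
hence
$$\tfrac94|\zeta|^2+\tfrac73\,\beta\cdot\zeta\ \ge\ -\tfrac{49}{81}|\beta|^2
\ \ge\ -\tfrac{49}{108}\,m|H|^2 .$$
Since $0\le L\le m$, we have $4m(m+2L)-3(m+L)^2=(m-L)(m+3L)\ge0$. Applying Lemma
\ref{algebra}(ii) to $\Lambda$ and $G$, we obtain
\begin{align*}
\tfrac23\big|\big\langle\tau,(\Lo+\Go):H\big\rangle\big|
&\le\tfrac1{\sqrt3}(L+m)|\tau||H|
\le\tfrac23\sqrt{m(m+2L)}\,|\tau||H|\\
&\le\tfrac12m|H|^2+\tfrac29(m+2L)|\tau|^2 .
\end{align*}
Therefore
$$III\ \ge\ \tfrac5{108}\,m|H|^2+\tfrac1{36}(m+2L)|\tau|^2
\ \ge\ \tfrac1{24}\,w|\nabla du|^2 .$$
Inserting the three lower bounds into (\ref{sum}) proves (\ref{key}). \qed

\section{Comparison of the two energies}

Theorem \ref{bochner} will bound $\int|du|^4$ from below. To pass to the Hessian
energy we need the following sharp inequality, which does not use the equation.
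For a map $u$ on $\Sp^4$, define the conformal invariant
$$M(u)=\Big(\frac1V\int_{\Sp^4}|du|^4\,dv_g\Big)^{\frac12}.$$

\begin{proposition}\label{compare}
If $u\in C^2(\Sp^4,\Sp^k)$ and $M(u)\ge\frac23$, then $E(u)\ge6V\,M(u)$.
\end{proposition}

\pf Let $g$ be conformal to $g_0$, and keep the notation of \S3. The Hessian of
$u$ as an $\R^{k+1}$-valued function is $\nabla du-G\,u$. Its squared norm is
$\frac14|\Delta u|^2+|H|^2+|\Go|^2$. The integrated Bochner formula for the
components of $u$ thus gives
$$\frac34\int|\Delta u|^2\ \ge\ \int\big(|\Go|^2+Lw-\Lambda:G\big).$$
Consequently
$$E(u)\ \ge\ \int\Big(\frac32Lw+\frac43|\Go|^2+\frac23\,\Lo:\Go\Big)
\ \ge\ \int\Big(\frac32Lw-\frac1{12}|\Lo|^2\Big),$$
and (\ref{GB}) yields
\begin{equation}\label{anygauge}
E(u)\ \ge\ V+\int_{\Sp^4}\Big(\frac32Lw-\frac1{16}L^2\Big)dv_g .
\end{equation}
By approximation, (\ref{GB}) and (\ref{anygauge}) hold when $u$ and $g$ are only
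of class $C^2$.

We now choose $g=\varphi^2g_0$. Write $M=M(u)$, $w_0=|du|^2_{g_0}$ and
$\mathcal L=-2\Delta_{g_0}+4$. Then
$$L=\varphi^{-3}\mathcal L\varphi,\qquad w=\varphi^{-2}w_0,\qquad
dv_g=\varphi^4dv_{g_0}.$$
Let $\lambda>0$ be the first eigenvalue of the problem
$\mathcal L\varphi=\lambda w_0\varphi$. We distinguish two cases.

\smallskip
\noindent(i) $\lambda\le12$. Take $\varphi>0$ to be a first eigenfunction, so that
$L=\lambda w$. By (\ref{GB}) we have $\int L^2\ge16V$, that is,
$\lambda\ge4/M$. The function $\frac32s-\frac1{16}s^2$ is increasing for
$s\le12$. Hence (\ref{anygauge}) gives
$$\frac{E(u)}V\ \ge\ 1+M^2\Big(\frac32\lambda-\frac{\lambda^2}{16}\Big)
\ \ge\ 1+M^2\Big(\frac6M-\frac1{M^2}\Big)=6M .$$

\noindent(ii) $\lambda>12$. Then the operator $\mathcal L-12w_0$ is positive, so
it is invertible and satisfies the maximum principle. Let $\varphi$ solve
$(\mathcal L-12w_0)\varphi=4$. Since $(\mathcal L-12w_0)(\varphi-1)=12w_0\ge0$, we
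have $\varphi\ge1$. Now $L=12w+4\varphi^{-3}$, so the integrand in
(\ref{anygauge}) equals $9w^2-\varphi^{-6}$. Thus
$$E(u)\ \ge\ V+9M^2V-\int_{\Sp^4}\varphi^{-2}dv_{g_0}\ \ge\ 9M^2V\ \ge\ 6MV .$$
This completes the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{bdry}}

Let $(D,u)$ be admissible, and suppose that $M=M(u)\le4$. Since $u$ is
nonconstant, $M>0$. The probability measure $\mu=(M^2V)^{-1}|du|^4dv_g$ does not
depend on the conformal metric $g$, and it has a Lipschitz density. Let $g$ be
the metric given by Lemma \ref{gauge} for this measure. Then
$$\Lambda\ge0,\qquad Q=\frac6{M^2}\,w^2\ \ge\ \frac38w^2 .$$
Theorem \ref{bochner} applies, and every term in (\ref{key}) is nonnegative.
Hence $M=4$, and $\Go=0$ and $\nabla du=0$ on the set $\{w>0\}$. In particular
$\nabla(w^2)=0$ in $D$, so $w$ is a positive constant on $\overline D$. As $w=0$
on $\partial D$, this forces $D=\Sp^4$.

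Thus $u$ is a totally geodesic conformal immersion of $(\Sp^4,g)$. The span of
$u,u_1,\dots,u_4$ is then a fixed five-dimensional subspace of $\R^{k+1}$. So
$k\ge4$ and $u$ is a covering of a great four-sphere, hence a conformal
diffeomorphism onto it. By Liouville's theorem it is a M\"obius transformation.
Every M\"obius transformation of $\Sp^4$ is one that fixes the north pole,
followed by an orthogonal map. Those that fix the north pole correspond under
$\sigma$ to the similarities of $\R^4$. Therefore $u\circ\sigma$ is a standard
bubble.

It follows that every admissible pair which does not come from a standard bubble
has $M(u)>4$. By Proposition \ref{compare} it satisfies
$$\int_{\Sp^4}|du|^4dv_g>16V=\frac{128\pi^2}3,\qquad E(u)>24V=64\pi^2 .$$
Conversely, the inclusion $u:\Sp^4\to\Sp^k$ satisfies $P_{g_0}u=24u$ and
$|du|^2_{g_0}=4$. So standard bubbles are biharmonic, and they give equality in
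both parts of (\ref{gap}). In view of Lemma \ref{reduce} and (\ref{transfer}),
Theorems \ref{main} and \ref{bdry} are proved. \qed

\noindent{\bf Proof of Corollary \ref{compact}.}\quad
By \cite[Theorem 1.2]{WZ}, every subsequence has a further subsequence that
converges strongly in $W^{2,2}_{\rm loc}$ away from a finite set
$\Sigma\subset\Omega$. Moreover, at each point of $\Sigma$ the losses of
$\int|\nabla^2u_j|^2$ and of $\int|\nabla u_j|^4$ are the sums of the
corresponding energies of a nonempty finite family of bubbles. If
$\Sigma\ne\emptyset$, then Theorem \ref{main}, together with lower semicontinuity
on the rest of $\Omega$, contradicts each of the two hypotheses. So
$\Sigma=\emptyset$, and the whole sequence converges. The maps
$u_j(x)=(\sigma(j(x-a)),0)$, with $a\in\Omega$, show that the constants are
optimal. \qed

\noindent{\bf Proof of Corollary \ref{five}.}\quad
If $u(x)=\phi(x/|x|)$ on $\R^5$, then $\Delta^2u=|x|^{-4}P_{g_0}\phi$ and
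$\int_{B_1}|\nabla u|^4=\int_{\Sp^4}|d\phi|^4$. Hence $\phi\circ\sigma$ is a
bubble, and the first assertion follows from Theorem \ref{main}.

Now let $x_0$ be a singular point of a minimizing biharmonic map $u$, and let
$r_j\downarrow0$. By Scheven \cite{Sch}, a subsequence of $u(x_0+r_j\,\cdot)$
converges strongly in $W^{2,2}_{\rm loc}$ to a nonconstant homogeneous biharmonic
map. The second assertion follows from the first and lower semicontinuity. \qed

\section{Proof of Theorem \ref{heat}}

We use the $L^q$ and Schauder theory for $\partial_t+\Delta^2$ with Dirichlet
conditions \cite{So}. The nonlinearity in (\ref{flow}) involves derivatives of
order at most three. A contraction argument in the parabolic space $W^{4,1}_q$,
$q>8$, therefore gives a unique maximal solution, which is smooth on
$\overline\Omega\times(0,T_*)$. It takes values in $\Sp^k$, because $F=|u|^2-1$
solves
$$F_t+\Delta^2F+2\big(|\Delta u|^2+\Delta|\nabla u|^2
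+2\langle\nabla u,\nabla\Delta u\rangle\big)F=0$$
with zero initial and boundary data. Multiplying (\ref{flow}) by $u_t$ gives
\begin{equation}\label{energy}
2\int_0^t\!\!\int_\Omega|u_t|^2+\int_\Omega|\Delta u(t)|^2
=\int_\Omega|\Delta u_0|^2 .
\end{equation}
Since $u(t)-u_0\in W^{2,2}_0(\Omega)$, this also bounds
$\|\nabla^2u(t)\|_{L^2}$.

\begin{lemma}\label{dichotomy}
For any smooth $u_0$, one of the following holds.\\
(a) The conclusions of Theorem \ref{heat}(i) hold.\\
(b) $\limsup_{t\uparrow T_*}\|\nabla u(t)\|_{L^\infty}=+\infty$, and
$\int_\Omega|\Delta u(t)|^2\ge64\pi^2$ for all $t<T_*$.
\end{lemma}

\pf Fix $t_0\in(0,T_*)$ and set
$$K(t)=\max_{\overline\Omega\times[t_0,t]}\ \sum_{l=1}^3|\nabla^lu|^{1/l}.$$
If $K$ is bounded, linear theory bounds all derivatives of $u$, uniformly for
$t\ge t_0$. Then $T_*=+\infty$, and (\ref{energy}) implies $u_t\to0$. So (a)
holds.

Otherwise there are $t_j\uparrow T_*$ and $x_j\in\overline\Omega$ such that
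$r_j=1/K(t_j)\to0$ and the maximum defining $K(t_j)$ is attained at $(x_j,t_j)$.
Put
$$v_j(x,s)=u(x_j+r_jx,\ t_j+r_j^4s),\qquad -2\le s\le0 .$$
The spatial derivatives of $v_j$ up to order three are bounded by $1$, so
$\partial_sv_j+\Delta^2v_j$ is bounded. Along a subsequence, the rescaled domains
converge to $\R^4$ or to a half-space. In the second case the rescaled boundary
data converge smoothly to constant data $(p,0)$. By the local $W^{4,1}_q$
estimates, a further subsequence of $v_j$ converges locally in $C^3$ up to the
boundary, uniformly for $s\in[-1,0]$. By (\ref{energy}),
$$\int_{-1}^0\!\int|\partial_sv_j|^2
=\int_{t_j-r_j^4}^{t_j}\int_\Omega|u_t|^2\to0 .$$
Hence the limit is a time independent biharmonic map $\omega$ with
$\nabla^2\omega\in L^2$. It is nonconstant, since
$\sum_{l=1}^3|\nabla^l\omega(0)|^{1/l}=1$. In particular
$\|\nabla u(t_j)\|_{L^\infty}\ge c/r_j\to+\infty$. By Theorem \ref{main} or
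Theorem \ref{bdry},
$$64\pi^2\le\int|\Delta\omega|^2\le\lim_{t\uparrow T_*}\int_\Omega|\Delta u(t)|^2 .$$
The energy is nonincreasing, so (b) holds. \qed

\noindent{\bf Proof of (i) and (ii).}\quad
Suppose $\int_\Omega|\Delta u_0|^2\le64\pi^2$. If (b) held, then (\ref{energy})
would give $u_t\equiv0$, contradicting the unboundedness of $\nabla u$. This
proves (i). Under the assumptions of (ii), every subsequential limit of $u(t)$ is
a biharmonic map with Dirichlet data $(p,0)$ and energy at most $64\pi^2$. By
Theorem \ref{bdry} it equals $p$. \qed

For (iii) we use $O(4)$-equivariant maps into $\Sp^4$,
\begin{equation}\label{equi}
v(x)=\Big(\frac x{|x|}\sin f(s),\ \cos f(s)\Big),\qquad s=-\log|x| .
\end{equation}
Suppose $v$ has finite Hessian energy and is defined either on $\R^4$, or on
$B_1$ with $f(0)=f'(0)=0$. On the cylinder $\R\times\Sp^3$ we have
$\Lambda=2\,ds^2$, $|\tau|=|f''-3\sin f\cos f|$ and $w=f'^2+3\sin^2f$. After an
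integration by parts,
\begin{equation}\label{odeenergy}
\int|\Delta v|^2=2\pi^2\int\Big(f''^2+(10-6\sin^2f)f'^2+f'^4+9\sin^2f\Big)ds .
\end{equation}
The biharmonic map equation becomes
\begin{equation}\label{ode}
f''''-(10-6\sin^2f+6f'^2)f''+3f'^2\sin2f+\tfrac92\sin2f=0 .
\end{equation}

\begin{lemma}\label{equigap}
There is $\epsilon_0>0$ such that every biharmonic map $v:B_1\to\Sp^4$ of the
form (\ref{equi}), with $f(0)=f'(0)=0$ and
$\int_{B_1}|\Delta v|^2\le64\pi^2+\epsilon_0$, is constant.
\end{lemma}

\pf Suppose $f_j\not\equiv0$ are solutions on $[0,+\infty)$ with energies at most
$64\pi^2+1/j$. By (\ref{poho}) we have $f_j''(0)=0$, so $a_j=f_j'''(0)\ne0$. By
(\ref{odeenergy}) and (\ref{ode}), the functions $f_j'$ are bounded in
$W^{3,2}(0,+\infty)$. We may therefore assume $a_j\to a$. For the same reason,
translates of $f_j$ that are bounded at one point subconverge locally in $C^3$ to
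solutions of (\ref{ode}) with energy at most $64\pi^2$. Such a limit defines a map
of finite Hessian energy, which is biharmonic across the origin by the argument
in Lemma \ref{reduce}. If $a\ne0$, the limit of $f_j$ contradicts Theorem
\ref{bdry}. So $a=0$.

The linearization of (\ref{ode}) at $f=0$ is $f''''-10f''+9f=0$. In linear
coordinates $z=(z_1,\hat z)\in\R\times\R^3$ for $(f,f',f'',f''')$, the equation
reads
$$z'={\rm diag}(3,1,-1,-3)\,z+O(|z|^3).$$
The data $(0,0,0,1)$ correspond to the linear solution
$\frac1{24}(\sinh3s-3\sinh s)$, so they have $z_1\ne0$. Hence the initial data of
all the $f_j$ lie in one cone $\{|\hat z|\le C|z_1|\}$. For small $\delta>0$, this
cone is forward invariant as long as $|z|\le\delta$, and in it
$|z_1|'\ge2|z_1|$. So there is a first time $s_j\to+\infty$ at which the $j$-th
solution has $|z|=\delta$, and $|z(s)|\le C'\delta e^{2(s-s_j)}$ for
$0\le s\le s_j$.

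A subsequence of $f_j(s_j+\cdot)$ thus converges to a nonconstant solution on
$\R$ with $f=O(e^{2s})$ as $s\to-\infty$. It defines a bubble $\omega$ with
energy at most $64\pi^2$ and $|\omega(x)-\omega(\infty)|=O(|x|^{-2})$. By Theorem
\ref{main}, $\omega$ is standard. But a standard bubble satisfies
$|x|\,|\omega(x)-\omega(\infty)|\to2\lambda>0$, a contradiction. \qed

\noindent{\bf Proof of (iii).}\quad
We may assume $\epsilon\le\epsilon_0$. Let $\chi$ be smooth, with $\chi(s)=0$ for
$s\le1$ and $\chi(s)=1$ for $s\ge2$. Define
$u_0:\overline{B_1}\to\Sp^4\subset\Sp^k$ by (\ref{equi}), with
$$f(s)=2\chi(s)\arctan e^{s-s_0}.$$
This map equals $\sigma(e^{s_0}x)$ near the origin and is constant near
$\partial B_1$. It is smooth and has degree $\pm1$ as a map into $\Sp^4$. By
(\ref{odeenergy}), its energy tends to $64\pi^2$ as $s_0\to+\infty$. Fix $s_0$ so
that the energy is less than $64\pi^2+\epsilon$.

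By uniqueness, the solution of (\ref{flow}) remains equivariant and takes values
in $\Sp^4$. If alternative (a) of Lemma \ref{dichotomy} held, it would subconverge
smoothly to an equivariant biharmonic map of degree $\pm1$, with constant
Dirichlet data and energy less than $64\pi^2+\epsilon_0$. This contradicts Lemma
\ref{equigap}. Hence (b) holds, and the proof of Theorem \ref{heat} is complete.
\qed

\end{document}
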